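\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}

\title{Short proofs of lower bounds on the number of Hamiltonian cycles in planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hakimi, Schmeichel, and Thomassen conjectured that double wheels have the fewest Hamiltonian cycles among 4-connected planar triangulations. Liu and Yu showed that such a triangulation on $n$ vertices has $\Omega(n^2)$ Hamiltonian cycles when it has $O(n/\log_2 n)$ separating 4-cycles, and $2^{\Omega(n^{1/4})}$ Hamiltonian cycles when its minimum degree is 5. We derive both theorems from one counting lemma with a short proof. In the first case the argument gives $2^{\Omega(n)}$ cycles, a bound due to Lo and Qian. In the second case it gives the improved bound $2^{\Omega(n^{1/3})}$. The main idea is to delete edges even when this creates 3-cuts, provided that all these cuts separate the same two vertices.
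\end{abstract}

\section{Introduction}

A {\it planar triangulation} is a simple plane graph all of whose faces are bounded by triangles. A cycle $C$ of a connected graph $G$ is {\it separating} if $G-V(C)$ is disconnected. We write $h(G)$ for the number of Hamiltonian cycles of $G$.

Every 4-connected planar triangulation is Hamiltonian by a 1931 theorem of Whitney \cite{Wh31}, which Tutte \cite{Tu56} extended to all 4-connected planar graphs. The problem of counting the cycles goes back to Hakimi, Schmeichel, and Thomassen \cite{HST79}. Their candidate for the minimum is the {\it double wheel}, the join of a cycle with two non-adjacent vertices.

\begin{conj}[Hakimi, Schmeichel, and Thomassen, 1979]
Every $n$-vertex 4-connected planar triangulation $G$ satisfies $h(G)\ge 2(n-2)(n-4)$, and only the double wheel attains this bound.
\end{conj}

For 5-connected planar triangulations, B\"ohme, Harant, and Tk\'a\v{c} \cite{BHT99} obtained $2^{\Omega(n^{1/4})}$ Hamiltonian cycles, and Alahmadi, Aldred, and Thomassen \cite{AAT20} obtained $2^{\Omega(n)}$. Following work of Lo \cite{Lo20}, Liu and Yu \cite{LY21} studied two relaxations of 5-connectivity. Their two main theorems state that an $n$-vertex 4-connected planar triangulation $G$ satisfies $h(G)=\Omega(n^2)$ if it has $O(n/\log_2 n)$ separating 4-cycles, and $h(G)=2^{\Omega(n^{1/4})}$ if it has minimum degree 5.

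Both theorems were later extended. Lo and Qian \cite{LQ21} proved an exponential bound, in the plane and the projective plane, when there are at most $\alpha n$ cuts of size 4 for a constant $\alpha<1/324$. Liu, Wang, and Yu \cite{LWY21} proved the quadratic bound for all 4-connected planar triangulations, and the bound $2^{\Omega(n^{1/4})}$ for those in which the vertices of degree 4 are pairwise at distance at least three.

In this paper, we give short proofs of the two theorems of Liu and Yu in the following stronger forms. Throughout, $c=10^{-8}$; this constant is not optimized.

\begin{theo}\label{main1}
If $G$ is an $n$-vertex 4-connected planar triangulation with $q$ separating 4-cycles, then $h(G)\ge 2^{c(n-10q)}$.
\end{theo}

If $q=O(n/\log_2 n)$, then $q\le n/20$ for large $n$. So $h(G)\ge 2^{cn/2}$, and in particular $h(G)=\Omega(n^2)$. Theorem~\ref{main1} also contains the planar cases of the exponential bounds in \cite{AAT20} and \cite{LQ21}.

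\begin{theo}\label{main2}
If $G$ is an $n$-vertex 4-connected planar triangulation with minimum degree 5, then $h(G)\ge 2^{cn^{1/3}}$.
\end{theo}

The exponent $1/3$ appears to be new. We do not reprove the two results of \cite{LWY21} in their full generality.

Like the proofs in \cite{Lo20,LY21,LQ21,LWY21}, ours starts from the method of Alahmadi, Aldred, and Thomassen \cite{AAT20}: delete one edge at each of many vertices of small degree, and find a Hamiltonian cycle in what remains. We change the method in two ways. First, the earlier proofs select the vertices by means of three separate lemmas, on 4-cycles, 5-cycles, and so-called diamond-6-cycles. We replace these by one count of triangles in a sparse auxiliary graph. Second, we allow the deletions to create arbitrarily many 3-cuts, as long as each separates two fixed vertices $x$ and $y$. The analysis of nested 4-cycles and of Hamiltonian paths between them in \cite{LY21,LWY21} is then replaced by the pigeonhole principle, applied to the pair $\{x,y\}$. Beyond elementary facts, we use only a theorem of Sanders \cite{Sa97} on Tutte paths.

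In Section 2, we prove the counting lemma. In Section 3, we read off Theorem~\ref{main1}. In Section 4, we find a suitable pair $\{x,y\}$ in a triangulation of minimum degree 5, and deduce Theorem~\ref{main2}.

\medskip

Here are our conventions. From now on, $G$ is a 4-connected planar triangulation with $n$ vertices, drawn on the sphere. So $n\ge 6$, and $G$ has $3n-6$ edges and $2n-4$ faces. We write $N(v)$ and $d(v)$ for the neighborhood and the degree of $v$ in $G$, and $\delta(G)$ for the minimum degree. The {\it sides} of a cycle are the two open discs that it bounds. Since $G$ is 4-connected, every triangle of $G$ bounds a face. We use two standard consequences: each $G[N(v)]$ is a cycle, and a 4-cycle with vertices on both sides has no chord.

\section{Preliminaries}

Let $e=uv$ be an edge of $G$, and let $uva$ and $uvb$ be the faces incident with $e$. The pair $e^*=ab$ is the {\it diagonal} of $e$; it is the edge that a flip of $e$ would create. Note that $ab\notin E(G)$, since $a,v,b$ are consecutive on the induced cycle $G[N(u)]$, whose length is at least 4. We call $e$ {\it critical} if $a$ and $b$ have a common neighbor other than $u$ and $v$.

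Suppose $e$ is critical. The paths of length two between $a$ and $b$ divide the sphere into at least three open regions, each bounded by a 4-cycle. One region consists of $e$ and its two faces. The two regions next to it are the {\it wings} of $e$. We denote them by $D_u$ and $D_v$, where $D_u$ has the path $aub$ on its boundary and $D_v$ has the path $avb$ on its boundary. See Figure~\ref{wings}. The wings are disjoint, they contain no common neighbor of $a$ and $b$, and $v$ lies outside the closure of $D_u$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\coordinate (a) at (0,1.4);  \coordinate (b) at (0,-1.4);
\coordinate (u) at (-0.9,0); \coordinate (v) at (0.9,0);
\coordinate (z) at (-3.6,0); \coordinate (zz) at (3.6,0);
\filldraw[fill=gray!20] (a)--(u)--(b)--(z)--cycle;
\filldraw[fill=gray!20] (a)--(v)--(b)--(zz)--cycle;
\draw[very thick] (u)--(v);
\draw[dashed] (a)--(b);
\foreach \p in {a,b,u,v,z,zz} \fill (\p) circle (2pt);
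\node[above] at (a) {$a$}; \node[below] at (b) {$b$};
\node[left] at (u) {$u$};  \node[right] at (v) {$v$};
\node[left] at (z) {$z$};  \node[right] at (zz) {$z'$};
\node at (-2.1,0) {$D_u$}; \node at (2.1,0) {$D_v$};
\end{tikzpicture}
\caption{A critical edge $uv$, its diagonal, and its wings. Possibly $z=z'$.}
\label{wings}
\end{figure}

\begin{lem}\label{wing}
Let $uv$ be a critical edge.
\begin{itemize}
\item[\textup{(i)}] If $d(u)\ge 5$, then $D_u$ contains a vertex. Hence its boundary is a 4-cycle through $u$ with vertices on both sides.
\item[\textup{(ii)}] Each vertex in $D_u$ is joined to $u$ by a path with all vertices in $D_u\cup\{u\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $uazbu$ bound $D_u$, where $ab$ is the diagonal of $uv$. If $D_u$ contains no vertex, then it contains the edge $uz$, because $ab\notin E(G)$. Then the cycle $G[N(u)]$ contains the 4-cycle $avbza$, so $d(u)=4$. This proves (i). For (ii), take a path from the given vertex to $u$ in the connected graph $G-\{a,b,z\}$.
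\end{proof}

Fix distinct vertices $x$ and $y$. An edge is {\it safe} for $\{x,y\}$ if it is not critical, or if one of its wings contains $x$ and the other contains $y$. Let $\Gamma$ be the simple graph obtained from $G$ by adding the diagonals of all its edges. We will show that a set of safe edges can be deleted without destroying Hamiltonicity if its members are well separated, as measured in $\Gamma$. For this we need the following part of a theorem of Sanders \cite{Sa97}, which generalizes a theorem of Thomassen \cite{Th83}.

\begin{lem}[Sanders, 1997]\label{sanders}
Let $H$ be a 2-connected plane graph, let $p,p'$ be distinct vertices of $H$, and let $f$ be an edge of its outer cycle. Then $H$ has a path $P$ between $p$ and $p'$ through $f$ such that each component of $H-V(P)$ has at most three neighbors on $P$.
\end{lem}

The next proof begins with an observation of Alahmadi {\it et al.} \cite{AAT20} (see also \cite[Lemma 2.1]{LY21}): a deleted edge that crosses a cut has its diagonal in the cut. Getting past 3-cuts by routing a Tutte path through prescribed vertices is also a known device; see \cite{JY02} and \cite[Section 3]{LWY21}.

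\begin{lem}\label{delete}
Let $F$ be a set of edges that are safe for $\{x,y\}$, and assume that
\begin{itemize}
\item[\textup{(a)}] no two edges of $F$ are incident with a common face,
\item[\textup{(b)}] no two edges of $F$ have the same diagonal, and
\item[\textup{(c)}] no triangle of $\Gamma$ contains the diagonals of two edges of $F$.
\end{itemize}
Then $G-F$ is Hamiltonian.
\end{lem}

\begin{proof}
We first prove the following claim.
\begin{itemize}
\item[(1)] Let $A,K,B$ partition $V(G)$, with $A,B\ne\emptyset$ and $|K|\le 3$, and suppose $G-F$ has no edge between $A$ and $B$. Then $|K|=3$, and each of $A$ and $B$ contains one of $x$ and $y$.
\end{itemize}
Call an edge of $G$ {\it crossing} if it joins $A$ to $B$. All crossing edges belong to $F$. The diagonal of a crossing edge has both ends in $K$, since otherwise some face would be incident with two crossing edges, contrary to (a). As $G$ is 4-connected, there is a crossing edge $e=uv$, with $u\in A$ and $v\in B$. Let $e^*=ab$.

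Deleting $e$ from the cycle $G[N(a)]$ leaves a path from $u$ to $v$. This path contains a vertex of $K$ or a crossing edge $f\ne e$. In the first case, that vertex is neither $a$ nor $b$. In the second case, $f^*$ has $a$ as an end, and $f^*\ne ab$ by (b). In both cases $K=\{a,b,z\}$ for some third vertex $z$, and $az$ is an edge of $G$ or the diagonal of a crossing edge other than $e$. By symmetry, the same is true of $bz$. Thus $K$ spans a triangle of $\Gamma$. This triangle contains the diagonal of every crossing edge, so $e$ is the only crossing edge by (b) and (c). Hence $az,bz\in E(G)$, and $e$ is critical.

Since $e$ is safe, we may assume that $x\in D_u$ and $y\in D_v$. The path from $x$ to $u$ given by Lemma~\ref{wing}(ii) avoids $K$ and $e$, so $x\in A$. Likewise $y\in B$. This proves (1).

\medskip

By (1), $H:=G-F$ is 3-connected. So $H$ has two disjoint edges $xx'$ and $yy'$. Draw $H$ with $yy'$ on its outer cycle, and let $P$ be a path between $x$ and $x'$ through $yy'$ as in Lemma~\ref{sanders}. Suppose $H-V(P)$ has a component, with vertex set $A$. Let $K$ be the set of its neighbors on $P$, and let $B=V(G)\setminus(A\cup K)$. Then $|K|\le 3$, and $B\ne\emptyset$ because $P$ has at least four vertices. By (1), $A$ contains $x$ or $y$. This is impossible, as both lie on $P$. Therefore $P+xx'$ is a Hamiltonian cycle of $H$.
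\end{proof}

Conditions (a), (b), and (c) are easy to arrange, because $\Gamma$ has few triangles.

\begin{lem}\label{triangles}
For every $W\subseteq V(G)$, the graph $\Gamma[W]$ has at most $595|W|$ triangles.
\end{lem}

\begin{proof}
Each edge of $G$ shares a face with four others. So $E(G)$ can be greedily divided into five classes, such that no two edges in a class share a face. The diagonals from one class form a planar graph, since each $e^*$ can be drawn across the two faces at $e$. Thus $\Gamma$ is a union of six planar graphs, and every nonempty subgraph of $\Gamma$ has a vertex of degree at most 35. Delete such vertices from $\Gamma[W]$ one at a time. Each deletion destroys at most $\binom{35}{2}=595$ triangles.
\end{proof}

A vertex is {\it flexible} for $\{x,y\}$ if it has degree at most 8 and all its incident edges, with at most one exception, are safe for $\{x,y\}$. We can now prove the counting lemma. The last paragraph of its proof is the counting argument of \cite{AAT20}.

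\begin{lem}\label{count}
If $t$ vertices of $G$ are flexible for the same pair $\{x,y\}$, then $h(G)\ge 2^{t/10^7}$.
\end{lem}

\begin{proof}
Let $T$ be the set of these vertices, and let $W$ consist of $T$ and all neighbors of vertices in $T$. Then $|W|\le 9t$. Say that $s\in T$ {\it owns} the diagonals of the safe edges incident with $s$. These diagonals have their ends in $N(s)\subseteq W$.

A pair $ab$ is the diagonal of at most two safe edges. Indeed, if $a$ and $b$ have only two common neighbors, then only one edge has diagonal $ab$. If they have more, consider the regions formed by the paths of length two between $a$ and $b$. A safe edge with diagonal $ab$ lies in one of the two regions next to the region containing $x$, and each region contains at most one such edge. Consequently, every edge of $\Gamma$ has at most four owners.

Two distinct vertices of $T$ {\it conflict} if they are adjacent in $G$, or if there is a triangle of $\Gamma[W]$ of which each of them owns an edge (possibly the same edge). The edges of a triangle have at most 12 owners in all. So by Lemma~\ref{triangles}, the number of conflicting pairs is at most
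$$4t+\binom{12}{2}\cdot 595\cdot 9t\le 4\cdot 10^5\,t.$$
By Tur\'an's theorem, a graph with $t$ vertices and average degree $d$ has an independent set of size at least $t/(d+1)$. Hence there is a set $I\subseteq T$ with $|I|\ge t/10^6$ in which no two vertices conflict.

Form $F$ by choosing one safe edge at each vertex of $I$. Then $F$ satisfies (a) of Lemma~\ref{delete}, because no two vertices of $I$ are adjacent. It satisfies (b), because two owners $s,s'$ of the same diagonal $ab$ conflict through the triangle $sab$. It satisfies (c), because a triangle of $\Gamma$ containing two owned diagonals lies in $\Gamma[W]$. So, for every choice of $F$, some Hamiltonian cycle of $G$ avoids $F$.

Now make the choices independently and uniformly at random. A fixed Hamiltonian cycle uses two edges at each $s\in I$, and at least one of them is safe. It therefore avoids $F$ with probability at most $(7/8)^{|I|}$. Hence $h(G)\,(7/8)^{|I|}\ge 1$, and so $h(G)\ge (8/7)^{|I|}\ge 2^{t/10^7}$.
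\end{proof}

\section{Triangulations with few separating 4-cycles}

In this section, only non-critical edges are needed, so the choice of $x$ and $y$ plays no role.

\begin{proof}[Proof of Theorem~\ref{main1}]
Since $\delta(G)\ge 4$ and $\sum_v (d(v)-4)=2n-12$, fewer than $2n/5$ vertices have degree at least 9. A vertex of degree 4 is the only vertex on one side of a separating 4-cycle, so there are at most $2q$ such vertices. At most $4q$ vertices lie on separating 4-cycles.

Thus at least $3n/5-6q$ vertices have degree between 5 and 8 and lie on no separating 4-cycle. By Lemma~\ref{wing}(i), they are incident with no critical edge, so they are flexible for every pair. Lemma~\ref{count} now gives $h(G)\ge 2^{6c(n-10q)}$ and $h(G)\ge 1$, and the theorem follows.
\end{proof}

\section{Triangulations of minimum degree 5}

Throughout this section, $\delta(G)\ge 5$. We need two facts about critical edges. The first is a form of an observation of Liu, Wang, and Yu \cite[Section 2]{LWY21}.

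\begin{lem}\label{face}
Each face of $G$ is incident with at most one critical edge.
\end{lem}

\begin{proof}
Let $uv$ be a critical edge with diagonal $ab$. By symmetry, it suffices to show that $ua$ is not critical. Let $uazbu$ bound the wing $D_u$ of $uv$. The diagonal of $ua$ is $vw$, where $w,a,v,b$ are consecutive on the induced cycle $G[N(u)]$. As this cycle has length at least 5, we have $wb\notin E(G)$, and in particular $w\ne z$. Since the face $uaw$ lies in $D_u$, it follows that $w\in D_u$.

As $v$ is outside the closure of $D_u$, all common neighbors of $v$ and $w$ belong to $\{u,a,z,b\}$. We have seen that $wb\notin E(G)$. Also $vz\notin E(G)$, since otherwise $G[N(v)]$ contains the 4-cycle $uazbu$ and $d(v)=4$. So $u$ and $a$ are the only common neighbors of $v$ and $w$.
\end{proof}

Let $L$ be the set of vertices that have degree at most 8 and are incident with no critical edge.

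\begin{lem}\label{leaf}
Every wing of a critical edge contains a vertex of $L$.
\end{lem}

\begin{proof}
By a {\it pocket} we mean a side of a 4-cycle that has vertices on both sides. Every wing is a pocket, by Lemma~\ref{wing}(i). Among the pockets contained in the given wing, let $D$ be minimal under inclusion. Let $C$ be its boundary and $\overline D$ its closure, and let $k\ge 1$ be the number of vertices in $D$. By Euler's formula, $\overline D$ contains $3k+5$ edges. So the degrees of the vertices in $D$ sum to at most $2(3k+5)-8\le 8k$, and some vertex $s\in D$ has degree at most 8.

Suppose $s$ is incident with a critical edge. The wing of this edge at $s$ is a pocket, bounded by a cycle $C'=sazbs$ with $ab\notin E(G)$. Clearly $a,b\in\overline D$. If also $z\in\overline D$, then $C'$ lies in $\overline D$, because $C$ has no chord. One side of $C'$ is then a pocket contained in $D\setminus\{s\}$, contrary to minimality.

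So $z\notin\overline D$, and hence $a$ and $b$ are opposite vertices of $C$. The path $asb$ divides $D$ into two smaller discs bounded by 4-cycles. By minimality, neither contains a vertex. Thus $N(s)\subseteq V(C)$, which contradicts $\delta(G)\ge 5$. Therefore $s\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $S$ be the set of vertices that have degree at most 8 and are incident with at most two critical edges. Since $\sum_v(d(v)-5)=n-12$, fewer than $n/4$ vertices have degree at least 9. By Lemma~\ref{face}, there are at most $(2n-4)/2=n-2$ critical edges, so fewer than $2n/3$ vertices are incident with three or more of them. Hence $|S|>n/12$.

Let $t$ be the largest number of vertices that are flexible for a single pair. The vertices of $L$ are flexible for every pair, so $|L|\le t$. Given $s\in S\setminus L$, choose a critical edge at $s$, and use Lemma~\ref{leaf} to choose $x,y\in L$, one in each of its wings. This edge is safe for $\{x,y\}$, and there is at most one other critical edge at $s$. So $s$ is flexible for $\{x,y\}$.

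Thus every vertex of $S\setminus L$ is flexible for one of the $\binom{|L|}{2}$ pairs in $L$, and
$$\frac n{12}<|S|\le |L|+\binom{|L|}{2}\,t\le t+\binom t2 t\le t^3.$$
So $t\ge n^{1/3}/3$, and Lemma~\ref{count} gives $h(G)\ge 2^{cn^{1/3}}$.
\end{proof}

\end{document}
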